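\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\begin{document}

\title{Varying $\alpha$ and black hole entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued from the first law that a slow change of the fine structure constant $\alpha$ preserves the entropy of a charged black hole whenever $\alpha$ is set by a scalar field. We test this against the full nonlinear field equations for non-extremal, spherically symmetric black holes. We prove that every change of $\alpha$ produces entropy. On a stable family of black holes, a finite change spread over a time $\tau$ produces an amount of order $1/\tau$, with a coefficient that we compute. Dilaton black holes are of this kind. For other couplings the claim can fail: the entropy jumps by a finite amount however slowly $\alpha$ is increased.
\end{abstract}

Following reports that the fine structure constant may have grown with time \cite{webb}, Davies {\em et al} \cite{davies} noted that such growth seems to lower the entropy of a charged black hole. Fairbairn and Tytgat \cite{ft} replied that, when $\alpha$ is set by a scalar field, changing it also does work on the hole. For the string dilaton black hole they concluded that an adiabatic change preserves the entropy, and they predicted the same for any coupling. They expected faster changes to raise the entropy, but showed this only for a neutral hole, using a result of Jacobson \cite{jacobson}.\footnote{For other replies to \cite{davies} see \cite{others}.} In this letter we prove both statements for charged holes, with sharp rates, under a stability condition. We then show that the prediction for general couplings is false.

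Let us first recall what is known. The argument of \cite{ft} rests on the first law with a term for the scalar \cite{gkk}. This law compares static solutions. It does not say that a slowly driven hole stays close to them, or how much entropy accumulates during the long time that a slow change takes. Bekenstein and Mayo \cite{bek} gave perturbative evidence that horizon area is an adiabatic invariant. C\'ardenas, Juli\'e and Deruelle \cite{cjd} showed that the point particle description of a dilaton black hole amounts to holding its entropy fixed, and conjectured this for all scalar-vector-tensor theories. Entropy production has been computed for slowly evolving horizons \cite{bf}, in slow roll cosmologies \cite{gregory}, and in holographic derivative expansions \cite{holo}, where it is likewise governed by the scalar on the horizon. Most recently, Benakli and Chrysostomou \cite{bc} have set up an adiabatic expansion for black hole moduli inside a finite matching radius, and Fu {\em et al} \cite{fu} have found the entropy produced at the onset of scalarization to second order in the amplitude. These treatments assume slow evolution or truncate an expansion. We shall do neither.

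We work in units $G=c=\hbar=1$ with the action
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left({\cal R}-2\partial_\mu\phi\,\partial^\mu\phi-2U(\phi)-\frac{F_{\mu\nu}F^{\mu\nu}}{\alpha(\phi)}\right).
\end{equation}
The theory of \cite{ft} has $U=0$ and $\alpha=e^{2\phi}$. In spherical symmetry the electric and magnetic charges $Q$, $Q_m$ are constant, and the couplings enter only through
$$
W(r,\phi)=\frac{V(\phi)}{r^2}+r^2U(\phi),\qquad V=Q^2\alpha+\frac{Q_m^2}{\alpha}.
$$
We write the metric as
$$
ds^2=-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega,\qquad f=1-\frac{2m}{r}.
$$
With $h=rNf$ and $p=\phi_r$, the field equations are
\begin{gather}
N_r=rp^2N,\qquad h_r=N(1-W),\label{con}\\
m_v=r^2\phi_v\left(\phi_v/N+fp\right),\label{mv}\\
2r(r\phi_v)_r+(rhp)_r=\tfrac12NW_\phi .\label{wave}
\end{gather}

We measure $\alpha$ on a sphere of fixed radius $R$. There we set $N=1$ and define
$$
\phi_0(v)=\phi,\qquad M(v)=m,\qquad K(v)=R^2fp .
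$$
We call the smooth function $\phi_0(v)$, $v\ge0$, the history. Together with the initial data it determines the solution inside the sphere, so it does not matter what outside agent makes $\alpha$ vary. On the cone $v=0$ we take the data of a static black hole with horizon radius $\rho_0<R$.

For now we assume that, for $\rho_0\le r\le R$ and all $\phi$,
\begin{equation}\label{A}
W\le1-\eta\ \text{ for some }\eta>0,\qquad W\text{ and its derivatives are bounded.}
\end{equation}
The first condition keeps the hole away from extremality. We explain below how to include unbounded couplings such as the dilaton's.

By (\ref{con}), $h$ increases with $r$. It therefore has a single zero $r=\rho(v)$, the apparent horizon, with entropy $S=\pi\rho^2$. Let $\sigma$ and $y$ be the values of $\phi$ and $\phi_v$ there, and let a dot denote $d/dv$. Differentiating $2m=\rho$ and using (\ref{mv}) gives the familiar flux law, and the chain rule gives $\dot\sigma$:
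\begin{equation}\label{flux}
T\dot S=\rho^2y^2,\qquad T=\frac{h_r(\rho)}{4\pi\rho},\qquad \dot\sigma=y+p(\rho)\dot\rho .
\end{equation}
So $\Delta S=S(v)-S(0)$ never decreases. The problem is to find its size in terms of the history.

The static solutions are labelled by $(\rho,\sigma)$. With $b=rp$ they obey
\begin{equation}\label{static}
b(r)=\frac{\int_\rho^r\frac12NW_\phi\,dr'}{\int_\rho^rN(1-W)\,dr'} .
\end{equation}
The right side is a ratio of averages over $[\rho,r]$, bounded by $\sup|W_\phi|/2\eta$. It depends on $b$ only through integrals starting at $\rho$. Picard iteration thus gives one solution on $[\rho,R]$ for each $(\rho,\sigma)$, with bounded derivatives in $r$, $\rho$ and $\sigma$. We mark static quantities with a bar and put
$$
\Phi(\rho,\sigma)=\bar\phi(R),\qquad J(r)=\partial\bar\phi/\partial\sigma,\qquad J_R=J(R)=\Phi_\sigma .
$$
We call a static solution {\em stable} if $J>0$ on $[\rho,R]$. This is Jacobi's condition for it to minimize $M$ locally at fixed $S$ and $\phi_0$. A {\em stable branch} is a compact interval of $\sigma$ on which the solutions with $\rho=\rho_0$ are stable. Along it $\phi_0=\Phi(\rho_0,\sigma)$ increases, and we can define
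\begin{equation}\label{zeta}
\zeta(\phi_0)=\frac{\rho_0^2}{\bar T J_R^2}.
\end{equation}
A history {\em lies on the branch} if the initial hole belongs to it and $\phi_0(v)$ stays in a fixed compact interval interior to the range of $\Phi$ on the branch.

We can now state the results. Norms are those of $L^2(0,\infty)$. Positive constants $C,c,\delta$ may depend on $W$, $\rho_0$, $R$ and the branch, but never on the history or on $v$.

\medskip\noindent
(I) {\em If the history lies on a stable branch and $\|\dot\phi_0\|^2\le\delta$, the solution exists for all $v$ and $\Delta S\le C\|\dot\phi_0\|^2$. The total entropy produced satisfies}
\begin{equation}\label{friction}
\left|\Delta S-\int_0^\infty\zeta(\phi_0)\,\dot\phi_0^2\,dv\right|\le C\left(\|\dot\phi_0\|^4+\|\dot\phi_0\|\,\|\ddot\phi_0\|\right).
\end{equation}

\noindent
(II) {\em For every history, however fast or large, and every static initial hole,}
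\begin{equation}\label{lower}
\Delta S\ge c\int_0^v\dot\phi_0^2\,dv'
\end{equation}
{\em as long as $\rho<R$. Among histories on a stable branch that complete a given change of $\phi_0$ within a time $\tau$, the infimum of the total entropy produced is}
\begin{equation}\label{length}
\frac{L^2}{\tau}+O(\tau^{-3/2}),\qquad L=\left|\int\sqrt\zeta\,d\phi_0\right|.
\end{equation}

\noindent
(III) {\em Write $\Phi(\sigma)=\Phi(\rho_0,\sigma)$ and let the initial hole $(\rho_0,\sigma_0)$ be stable.}

(a) {\em Suppose $\Phi(\sigma_2)<\Phi(\sigma_1)$ for some $\sigma_0<\sigma_1<\sigma_2$, and let $\phi_1>\max_{[\sigma_0,\sigma_2]}\Phi$. Then there is an $s_*>0$ such that every non-decreasing history reaching $\phi_1$ has $\Delta S\ge s_*$, whatever its duration. This happens for some strictly increasing functions $\alpha(\phi)$.}

(b) {\em Suppose the holes are stable for $\sigma_0\le\sigma<\sigma_*$ and $\Phi'<0$ on $(\sigma_*,\sigma_2]$, so that there is a fold at $\phi_*=\Phi(\sigma_*)$. Take $\phi_0=\Phi(\sigma_0)+\epsilon v$, regard $S$ as a function of $\phi_0$, and let $\epsilon\to0$. Then $S\to\pi\rho_0^2$ for $\phi_0<\phi_*$. Along a subsequence of any sequence of $\epsilon$'s, $S$ also converges near $\phi_*$. The limit jumps at $\phi_*$ to the strictly larger entropy of another static hole with the same $M$ and $\phi_0$ as the hole at the fold.}
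\medskip

In particular, let $\phi_0=\chi(v/\tau)$ lie on a stable branch, with $\chi$ eventually constant. Then (I) gives $\Delta S=\tau^{-1}\int\zeta(\chi)\chi'^2+O(\tau^{-2})$. The total change in $\alpha$ need not be small.

\medskip
All three results follow from one estimate: the distance from the static family is controlled by the entropy already produced.\footnote{The mechanism is the red-shift. Its use together with the mass as an energy is modelled on proofs of black hole stability \cite{dr,hs}.} We begin with a bound on $p$. In terms of $Y=2r\phi_v+hp$, equation (\ref{wave}) becomes the pair
\begin{equation}\label{pair}
rY_r=\tfrac12NW_\phi-hp,\qquad 2rp_v+(hp)_r=G\equiv\frac{NW_\phi/2-Y}{r}.
\end{equation}
Since $N$ increases outwards, $0\le h\le CN$ for $r\ge\rho$. Hence
$$
\int_\rho^rh|p|\,dr'\le C\int_\rho^r(N+N_r)\,dr'\le CN(r).
$$
The first equation of (\ref{pair}) then gives $|Y|\le2\rho|y|+CN$. Also $y^2\le CN\dot\rho$ by (\ref{flux}), so $G^2\le CN(N+\dot\rho)$. Along an outgoing light ray, $dr/dv=h/2r$, the second equation gives
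$$
r\frac{d(p^2)}{dv}=-h_rp^2+pG\le-\tfrac12\eta Np^2+C(N+\dot\rho).
$$
Once $p^2$ exceeds a fixed constant it can therefore grow only at the rate $C\dot\rho$, and $\int\dot\rho\,dv<R$. Rays inside the horizon stay inside, so every ray outside it comes from the initial data. Thus, for any history,
\begin{equation}\label{apriori}
|p|\le C,\qquad c\le N\le1,\qquad h_r\ge c,\qquad y^2\le C\dot\rho .
\end{equation}

This also settles existence, by the usual iteration along rays \cite{chr}. Take as unknowns $M$, and $p$ on an interval reaching from slightly inside the horizon to $R$. Obtain $\phi,N,h,Y$ by integrating inwards from their values $\phi_0$, $1$, $R-2M$, $2R\dot\phi_0+hp$ at $R$. Advance $p$ by (\ref{pair}) and $M$ by (\ref{mv}). Rays leave the interval at both ends, so no other boundary condition is needed. The quantities
$$
(2r\phi_v+hp-Y)/r\qquad\text{and}\qquad Nm_v-r^2\phi_v(\phi_v+Nfp)
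$$
vanish at $R$ and have zero $r$ derivative, so all the field equations hold. The time step is controlled by $R-\rho$ and the $C^1$ norm of $p$ outside the horizon, a region unaffected by the data inside. By (\ref{apriori}), $p_r$ obeys a linear equation along rays with coefficients bounded on finite time intervals. The solution is therefore unique and continues unless $\rho$ reaches $R$.

At each $v$ we now compare the solution with the static one having the same $\rho$ and $\sigma$. Put
$$
u=\phi-\bar\phi,\qquad q=u_r,\qquad E=\int_\rho^Rq^2\,dr,\qquad H(r)=\int_\rho^r|q|\,dr' .
$$
For this step only, rescale $\bar N$ and $\bar h$ by a common constant so that $\bar N(\rho)=N(\rho)$. This is a symmetry of the static equations, and it leaves $\bar\phi$, $\bar M$, $\bar K$ unchanged. Integrating (\ref{con}) and the first equation of (\ref{pair}) outwards from the horizon gives
\begin{equation}\label{volterra}
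|u|+|N-\bar N|+|h-\bar h|+|h_r-\bar h_r|\le CH,\qquad |Y-\bar Y|\le C(H+|y|).
\end{equation}
By (\ref{flux}), $\partial_v\bar p=O(|y|+\dot\rho)$. Subtracting the static form of the second equation of (\ref{pair}) therefore leaves
$$
2rq_v+(hq)_r=O(H+|y|+\dot\rho).
$$
Multiply by $wq$, where $w=e^{-\lambda r}$, and integrate over $[\rho,R]$:
\begin{multline*}
\frac{d}{dv}\int rwq^2\,dr+\dot\rho\,rwq^2\big|_\rho+\tfrac12whq^2\big|_R+\tfrac12\int w(h_r+\lambda h)q^2\,dr\\
\le C\int w|q|\,(H+|y|+\dot\rho)\,dr .
\end{multline*}
Here $C$ does not depend on $\lambda$, and $h_r+\lambda h\ge c$. Since $H^2\le R\int_\rho^rq^2dr'$, exchanging the order of integration gives $\int wH^2\le(R/\lambda)\int wq^2$. For a large fixed $\lambda$ the term in $H$ is thus absorbed on the left. By (\ref{apriori}) the other two terms cost a small multiple of $\int wq^2$ plus $C\dot\rho$. Writing $E_\lambda=\int rwq^2dr$, which is comparable to $E$, we find
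$$
\dot E_\lambda+cE_\lambda+c\,(hq)^2\big|_R\le C\dot S .
$$
Now $K-\bar K=Rhq|_R+O(\sqrt E)$ and $E(0)=0$. This gives the estimate we wanted,
\begin{equation}\label{key}
E(v)+\int_0^v\left[E+(K-\bar K)^2\right]dv'\le C\Delta S .
\end{equation}
The same inequality shows that $E\to0$ as $v\to\infty$ if the solution lasts that long. We will also use
\begin{equation}\label{close}
|\phi_0-\Phi(\rho,\sigma)|+|M-\bar M|\le C\sqrt E,\qquad |\phi_0-\Phi(\rho_0,\sigma)|\le C\sqrt{\Delta S}.
\end{equation}

\medskip
We turn to the adiabatic statement (I). By (\ref{con}), the mass is a functional of $\rho$ and the profile $\phi(r)$ on a cone,\footnote{A mass functional at fixed area is also used in \cite{fu}.}
$$
M=\frac R2-\frac12\int_\rho^R(1-W)\exp\left(-\int_r^Rr'p^2dr'\right)dr .
$$
Its explicit derivative with respect to $\rho$ is $2\pi\rho T$. Its variation at fixed $\rho$ in a direction $\psi(r)$ is
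\begin{equation}\label{var}
dM[\psi]=\int_\rho^R\left(\tfrac12NW_\phi\psi+rhp\psi_r\right)dr=K\psi(R)+2\int_\rho^Rr\psi\,(r\phi_v)_r\,dr,
\end{equation}
where we used (\ref{wave}). On static solutions this is the first law of \cite{gkk} at finite radius,
\begin{equation}\label{first}
d\bar M=\bar T\,dS+\bar K\,d\Phi .
\end{equation}
Applied with any radius $r$ in place of $R$, it gives $\partial_\sigma\bar m=r(r-2\bar m)\bar pJ$.

Let the history lie on a stable branch, and suppose for the moment that $\Delta S\le s_0$ with $s_0$ small. By (\ref{close}), $\sigma$ stays well inside the branch. At fixed $\rho$ the static profiles then foliate a strip of the $(r,\phi)$ plane that contains the graph of $\phi(v,\cdot)$. Following Weierstrass, let $\hat m(r,\phi)$ and $P(r,\phi)$ be the mass function and slope of the profile through $(r,\phi)$. The first law and (\ref{con}) give
$$
\hat m_\phi=r(r-2\hat m)P,\qquad \hat m_r+P\hat m_\phi=\tfrac12W+\tfrac12r(r-2\hat m)P^2 .
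$$
The actual solution has $m_r=\frac12W+\frac12r(r-2m)p^2$. Along its graph, therefore,
$$
\frac{d}{dr}\left[N(m-\hat m)\right]=\tfrac12Nr(r-2\hat m)(p-P)^2 .
$$
Let a superscript star denote the static solution near the branch with the current values of $\rho$ and $\phi_0$. Integrating from the horizon and using $|p-P|\le|q|+C|u|$ gives
\begin{equation}\label{D}
0\le D\equiv M-M^*\le CE .
\end{equation}

At $r=R$, equation (\ref{mv}) reads $\dot M=\dot\phi_0(R^2\dot\phi_0+K)$. Subtracting the first law for $M^*$ gives the exact balance
\begin{equation}\label{balance}
T^*\dot S+\dot D=\dot\phi_0B,\qquad B=R^2\dot\phi_0+K-K^* .
\end{equation}
Since $K^*-\bar K=O(\sqrt E)$, we can integrate this using (\ref{key}), (\ref{D}) and $D(0)=0$:
$$
c\,\Delta S\le R^2\|\dot\phi_0\|^2+C\|\dot\phi_0\|\sqrt{\Delta S}.
$$
Hence $\Delta S\le C\|\dot\phi_0\|^2$. For small $\delta$ this is below $s_0/2$, so by continuity $\Delta S$ never reaches $s_0$ and the solution is global.

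To obtain (\ref{friction}) we need $B$ more accurately. At a static solution $dM[\psi]=\bar K\psi(R)$ for all $\psi$. Differentiating in $\sigma$ gives the second variation $d^2M[J,\psi]=\bar K_\sigma\psi(R)$. At fixed $\rho$ the functional $M$ has bounded third derivatives on bounded subsets of the Sobolev space $H^1(\rho,R)$. So at $\phi=\bar\phi+u$, Taylor's theorem gives
$$
dM[J]=\bar KJ_R+\bar K_\sigma u(R)+O(E)=K^*J_R+O(E).
$$
The second equality holds because $\phi_0=\Phi+u(R)$. Comparing with (\ref{var}), integrating by parts and using $J(\rho)=1$, we get
\begin{equation}\label{KK}
J_R(K-K^*)=-2R^2J_R\dot\phi_0+2\rho^2y+2\int_\rho^R(rJ)_r\,r\phi_v\,dr+O(E).
\end{equation}

Write $\simeq$ for equality up to terms $\dot\ell+O(E+\dot\rho)$ with $\ell=O(\sqrt E)$. By (\ref{flux}) and (\ref{apriori}), $(|\dot\sigma|+\dot\rho)\sqrt E\le C(E+\dot\rho)$. Such a relation may therefore be multiplied by any smooth function of $(\rho,\sigma)$. We have $\phi_v=J\dot\sigma+\bar\phi_\rho\dot\rho+u_v$ and $u(\rho)=0$, so
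$$
y\simeq\dot\sigma,\qquad\dot\phi_0\simeq J_R\dot\sigma,\qquad 2\int_\rho^R(rJ)_r\,r\phi_v\,dr\simeq(R^2J_R^2-\rho^2)\dot\sigma .
$$
When these are inserted in (\ref{KK}), the terms in $R^2$ cancel from $B$, leaving $B\simeq\rho^2\dot\phi_0/J_R^2$. Thus (\ref{balance}) becomes
$$
\dot S=\frac{\rho^2\dot\phi_0^2}{T^*J_R^2}+\frac{\dot\phi_0\dot\ell-\dot D}{T^*}+O\big(|\dot\phi_0|(E+\dot\rho)\big).
$$

Put $\nu=\|\dot\phi_0\|^2$ and $\mu=\sup|\dot\phi_0|$. We may assume $\|\ddot\phi_0\|<\infty$. We know that $\sup E$, $\int E\,dv$ and $\int\dot\rho\,dv$ are all $O(\nu)$. The coefficient of $\dot\phi_0^2$ in the first term is $\zeta(\phi_0)+O(\nu+\sqrt E)$. We integrate the second term by parts, using $\dot T^*=O(|\dot\phi_0|+\dot\rho)$. There are no boundary terms, since $E$ vanishes at $v=0$ and $v=\infty$. The total error is then at most
$$
C\left(\nu^2+\mu\nu+\sqrt\nu\,\|\ddot\phi_0\|\right).
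$$
Finally $\mu\nu\le\mu^2+\nu^2$ and $\mu^2\le2\sqrt\nu\,\|\ddot\phi_0\|$. This proves (I).

\medskip
Let us apply this to dilaton black holes. Assumption (\ref{A}) fails for them, but it is needed only near the branch. Suppose that $W<1$ on the compact region of the $(r,\phi)$ plane swept out by a stable branch. Multiply $W$ by a cutoff that equals one near this region and has compact support in $\{W<1\}$. The new function obeys (\ref{A}), and our arguments hold for any $W(r,\phi)$. By (\ref{key}), a solution with small $\Delta S$ never meets the cutoff. So (I) holds in the original theory, and (\ref{lower}) holds for histories on the branch until $\Delta S$ reaches a fixed positive value. So does (\ref{length}), since by (\ref{mv}) the outermost zero of $f$ can never move inwards.

It remains to check stability. We claim that {\em if $U=0$ and $\ln V$ is convex, every static solution has $J\ge1$}. This includes $\alpha=e^{2a\phi}$ with any $a$ and any electric and magnetic charges. Dropping the bars, the static equation is $(r-2m)b_r+(1-W)b=W_\phi/2$. Differentiating it in $\sigma$, with $m_\sigma=(r-2m)bJ$, gives for any $W$
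\begin{equation}\label{jacobi}
(rhJ_r)_r=NJ\left[\tfrac12W_{\phi\phi}+2bW_\phi-2b^2(1-W)\right].
\end{equation}
For $U=0$ and $a(\phi)=V'/2V$ the bracket equals
$$
a'W+2\left[(a+b)^2W-b^2\right],
$$
and convexity means $a'\ge0$. It suffices to show that the bracket is non-negative, for then $J$ cannot decrease from $J(\rho)=1$.

If $a(\sigma)=0$ then $b=0$ and there is nothing to prove. Otherwise we may take $a(\sigma)>0$, reversing the sign of $\phi$ if necessary. Then $b>0$ by (\ref{static}), and $a$ is non-decreasing in $r$. With $x=\int_\rho^rN\,dr'$ we have $0<h\le x$ and $hb=\int aWN\,dr'\le a(x-h)$. That is,
$$
b\le(a+b)(1-h/x).
$$
Next put $z=rN$. The static equations give
$$
z_x=1+b^2,\quad h_x=1-W,\quad hb_x=aW-b(1-W),\quad zW_x=2W(ab-1),
$$
from which $(zh)_{xx}=2$. So $zh=x^2+kx$ with $k\ge0$. This implies both $x/z\le h/x$ and $(zh)_x=x+zh/x$. The latter can be rearranged as $zW=b^2h+(z-x)(1-h/x)$. Hence $W\ge(1-h/x)^2$, so $b^2\le(a+b)^2W$, as claimed.

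For the electric solutions with $\alpha=e^{2a\phi}$ \cite{gm} we can find $\zeta$ in closed form. They have area radius and coupling
$$
r=X(1-r_-/X)^\gamma,\qquad \alpha=\alpha_\infty(1-r_-/X)^{2\gamma},\qquad\gamma=\frac{a^2}{1+a^2},
$$
where $X\ge r_+>r_-$ and $Q^2\alpha_\infty=r_+r_-/(1+a^2)$. Thus $W=Q^2\alpha_\infty/X^2<1$, as required. With $\xi=r_-/r_+$, the horizon radius and the temperature measured at infinity are
$$
\rho=r_+(1-\xi)^\gamma,\qquad T=\frac{(1-\xi)^{1-2\gamma}}{4\pi r_+}.
$$
At fixed $\rho$ and $Q$ we have $e^{2a\sigma}\propto\xi$ and $\alpha_\infty\propto\xi(1-\xi)^{-2\gamma}$. So $J_R\to1+2\gamma\xi/(1-\xi)$ as $R\to\infty$, and
\begin{equation}
\zeta\to\frac{4\pi r_+^3(1-\xi)^{1+4\gamma}}{\left[1+(2\gamma-1)\xi\right]^2}.
\end{equation}
The black hole of \cite{ft} has $a=1$ and $r_+=2M$. For slow changes, measured on a distant sphere, the entropy it produces is to leading order
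\begin{equation}\label{ghs}
\Delta S=8\pi\int M^3\left(1-\frac{Q^2\alpha}{2M^2}\right)^3\left(\frac{\dot\alpha}{\alpha}\right)^2dv,\qquad M^2=\frac{S}{4\pi}+\frac{Q^2\alpha}{2}.
\end{equation}
For $Q=0$ this is the accretion law $\dot M=4M^2\dot\phi_0^2$ of \cite{jacobson}. Charge suppresses the dissipation because the scalar on the horizon responds only partly to the distant one.

\medskip
We now consider non-adiabatic changes and prove (II). At $r=R$ we have $2R\dot\phi_0=Y-hp$, while $\bar Y=\bar h\bar p$. So (\ref{volterra}) gives
$$
|\dot\phi_0|\le C\left(|y|+\sqrt E+|K-\bar K|\right).
$$
Squaring and integrating, with (\ref{apriori}) and (\ref{key}), gives (\ref{lower}). Neither stability nor slowness was used.

Equation (\ref{length}) is a black hole version of the thermodynamic length bound of Salamon and Berry \cite{sb}. For the upper bound, move at constant speed in the metric $\zeta\,d\phi_0^2$, coming smoothly to rest during a final interval of length $\tau^{1/2}$. Then $\int\zeta\dot\phi_0^2\,dv=L^2/\tau+O(\tau^{-3/2})$, and the error in (\ref{friction}) is $O(\tau^{-7/4})$.

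For the lower bound we need only consider histories with $\Delta S\le C/\tau$. By (\ref{key}) and (\ref{close}), $\sigma(\tau)$ is then within $O(\tau^{-1/2})$ of the end point on the branch, and $T=\bar T(\rho_0,\sigma)+O(\tau^{-1/2})$. Along the branch $\sqrt\zeta\,d\phi_0=\rho_0\bar T^{-1/2}d\sigma$. So (\ref{flux}) and the Schwarz inequality give
$$
L\le\left(1+C\tau^{-1/2}\right)\int_0^\tau\sqrt{\dot S}\,dv+C\tau^{-1/2}\le\sqrt{\tau\Delta S}+C\tau^{-1/2},
$$
which completes the proof of (II).

\medskip
Finally we come to (III). Since $J$ solves the linear equation (\ref{jacobi}) with $J(\rho)=1$, its zeros are simple and can enter $[\rho,R]$ only through $r=R$. As $\sigma$ varies, stability is therefore first lost exactly where $\Phi'$ vanishes.

For (a), choose $\sigma_-<\sigma_0$ such that $\Phi$ increases on $[\sigma_-,\sigma_0]$. By (\ref{close}), $|\phi_0-\Phi(\sigma)|\le d$ throughout the process, where $d=C\sqrt{\Delta S}$. If $d<\Phi(\sigma_0)-\Phi(\sigma_-)$, then $\sigma$ cannot reach $\sigma_-$, because $\phi_0$ never decreases. If $2d<\Phi(\sigma_1)-\Phi(\sigma_2)$, it cannot reach $\sigma_2$ either, since it would pass $\sigma_1$ first and $\phi_0$ would then have to fall. But if $\sigma$ stays in $[\sigma_-,\sigma_2]$, then $\phi_0\le\max_{[\sigma_0,\sigma_2]}\Phi+d$. So reaching $\phi_1$ forces $d$, and hence $\Delta S$, to exceed a fixed positive number.

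For an example, take $U=Q_m=0$ and a smooth step of width $\omega$,
$$
\alpha=\alpha_1+(\alpha_2-\alpha_1)\,g(\phi/\omega),\qquad0<\alpha_1<\alpha_2<\rho_0^2/Q^2,\qquad Q\ne0 .
$$
Here $g=0$ on $(-\infty,0]$, $g=1$ on $[1,\infty)$, and $g'>0$ in between. Assumption (\ref{A}) holds. For $\sigma<0$ or $\sigma\ge\omega$ the static solution is a stable Reissner-Nordstr\"om hole with constant $\phi$, so $\Phi(\sigma)=\sigma$. We show that $\Phi(\omega/2)>\omega=\Phi(\omega)$ when $\omega$ is small.

Suppose not, and normalize $N(\rho_0)=1$. In this paragraph constants do not depend on $\omega$. By (\ref{static}), $0\le b\le C/\omega$. Then $\ln N=\int b\,d\phi\le C$, and so $h\le C(r-\rho_0)$. The bound on $b$ also keeps $\phi$ in $[\omega/2,3\omega/4]$ up to a radius $r_1=\rho_0+c\,\omega^2$, and there $W_\phi\ge c/\omega$. For $r\ge r_1$ it follows that $rhp=\frac12\int NW_\phi\,dr'\ge c\,\omega$. Hence
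$$
\Phi(\omega/2)-\frac\omega2\ge c\,\omega\ln\frac{R-\rho_0}{r_1-\rho_0},
$$
which exceeds $\omega/2$ for small $\omega$, a contradiction.

The inequality $\Phi(\omega/2)>\Phi(\omega)$ and the stability of the initial hole survive a small perturbation that makes $\alpha$ strictly increasing. This proves (a). The effect is not caused by the finite sphere, since $\Phi(\omega/2)$ only grows with $R$.

For (b), the statement below $\phi_*$ follows from (I), because there $\int\dot\phi_0^2\,dv=O(\epsilon)$. Let $M_*$ and $K_*$ be the static values at the fold. By (\ref{apriori}), $dM/d\phi_0=K+R^2\epsilon$ is bounded. So $M\to M_*$ at $\phi_*$, and $M$ stays near $M_*$ for $\phi_0$ near $\phi_*$. As $R-2M=h(R)\le C(R-\rho)$, the horizon stays inside the sphere in this range.

Along a subsequence $M$ converges uniformly, and the monotone function $\rho$ converges pointwise. By (\ref{key}),
$$
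\int\left[E+(K-\bar K)^2\right]d\phi_0\le C\epsilon,
$$
so we may also arrange that $E\to0$ for almost every $\phi_0$. At such points (\ref{close}) shows that the limiting $(\rho,\phi_0,M)$ are those of a static solution. Letting $\phi_0$ decrease to $\phi_*$, we obtain a static hole with values $(\rho_+,\phi_*,M_*)$, where $\rho_+\ge\rho_0$. We must exclude $\rho_+=\rho_0$.

Suppose that $\rho_+=\rho_0$, and consider $\phi_*\le\phi_0\le\phi_*+t$. Let $\epsilon\to0$ and then $t\to0$, so that $\Delta S\to0$. The argument for (a) confines $\sigma$ to $[\sigma_-,\sigma_2]$, where $\Phi$ has its only maximum at $\sigma_*$. So (\ref{close}) forces $\sigma\to\sigma_*$ and $\bar K\to K_*$. Integrating $dM/d\phi_0$ then gives, for the limiting mass at $\phi_*+t$,
\begin{equation}\label{small}
M-M_*-K_*t=o(t).
\end{equation}
For almost every $t$ this is the mass of a static solution $(\rho_0+\beta,\sigma)$ with $\phi_0=\phi_*+t$, and
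$$
t+\left[\phi_*-\Phi(\rho_0,\sigma)\right]=\Phi(\rho_0+\beta,\sigma)-\Phi(\rho_0,\sigma)\le C\beta .
$$
The bracket is non-negative, so $0<t\le C\beta$. Moreover, the total variation of $\Phi$ along the path $(\rho_0,\sigma_*)\to(\rho_0,\sigma)\to(\rho_0+\beta,\sigma)$ is $O(\beta)$. The first law (\ref{first}) along this path gives
$$
M-M_*-K_*t=\int\bar T\,dS+\int(\bar K-K_*)\,d\Phi\ge c\beta-o(\beta).
$$
This contradicts (\ref{small}), and (III) is proved.\footnote{Abrupt transitions between branches of scalarized black holes, triggered by accretion, have been seen numerically \cite{zhang}. Non-adiabatic effects in dynamical scalarization are modelled in \cite{khalil}.}

\medskip
Whether a slow change of $\alpha$ is reversible is thus decided by the static function $\Phi(\sigma)$ at fixed entropy. It is reversible while $\Phi'>0$, as it always is for the dilaton, and it is irreversible past a fold. We have not treated the borderline case in which $\Phi'$ vanishes but $\Phi$ remains monotone. Our results are classical and do not cover rotating or extremal holes. The constants depend on $R$, so in (\ref{ghs}) the slow limit is taken before $R\to\infty$. We have also taken the history on the sphere as given, rather than deriving it from a cosmological model.

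\end{document}
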